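# Paraunitary groups beyond anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietzel proved that the pure paraunitary group of an anisotropic form is lattice-ordered and is the structure group of the lattice of subspaces. Dietzel and Rump proved the analogue for von Neumann algebras. We show that the isomorphism theorem does not need anisotropy. Under mild assumptions on the scalars, it holds for every nondegenerate Hermitian form of dimension at least 4, and it fails for every isotropic form of smaller dimension. We also determine exactly for which rings with involution the pure paraunitary group is lattice-ordered. These include all Rickart \*-rings, and for matrices over C\*-algebras the Rickart condition is necessary.

## 1. Introduction

Let $R$ be a unital ring with involution, and let $P=\{e\in R:e=e^*=e^2\}$ be its set of projections, ordered by $e\le f\iff ef=e$. Extend the involution to $R[t,t^{-1}]$ by $t^*=t^{-1}$. The *pure paraunitary group* is
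$$\Gamma=\mathrm{PPU}(R)=\{u\in R[t,t^{-1}]:u^*u=uu^*=1,\ u(1)=1\}.$$
Put $\Gamma^+=\Gamma\cap R[t]$. If $u$ and $u^{-1}=u^*$ both lie in $\Gamma^+$, then $u$ is constant, so $u=1$. Hence $u\le v\iff vu^{-1}\in\Gamma^+$ defines a right-invariant partial order.

The *structure group* of $P$ is
$$G=\langle\, [e]\ (e\in P)\mid [e][f]=[e+f]\text{ whenever }ef=0\,\rangle .$$
When $P$ is a lattice, this is Rump's structure group [Ru]. There is a canonical homomorphism
$$\Phi:G\to\Gamma,\qquad [e]\mapsto g_e=1-e+te .$$
The element $[1]=[e][1-e]=[1-e][e]$ is central in $G$ and maps to $t$.

If $R=\operatorname{End}(V)$ with the adjoint involution of a nondegenerate Hermitian form, then $P$ is the poset of nondegenerate subspaces of $V$. The conventions of [D1] are recovered by replacing $t$ by $t^{-1}$ and $e$ by $1-e$.

### Previous results

It is known that $\Gamma$ is lattice-ordered and $\Phi$ is an isomorphism in two cases:

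* $R=\operatorname{End}(V)$ for a finite-dimensional anisotropic symmetric or Hermitian space over a field (Dietzel [D1]);
* $R$ is a von Neumann algebra (Dietzel [D2], Dietzel–Rump [DR]).

In [D1] and [D2] the isomorphism is deduced from the lattice order by a theorem of Rump.

### New results

Let $D$ be a division ring with involution, finite-dimensional over its centre. Let $F$ be the field of central elements fixed by the involution. Assume:

* **(H1)** $\operatorname{char}D\ne2$, or the involution is not the identity;
* **(H2)** $F$ is infinite, or finite with $|F|>637$.

Both conditions are automatic in characteristic $0$.

**Theorem A.** *Let $(V,b)$ be a nondegenerate Hermitian space of finite dimension $n$ over $D$, and let $R=\operatorname{End}_D(V)$. Then $\Phi$ is an isomorphism if and only if $b$ is anisotropic or $n\ge4$. If $b$ is isotropic, then $\Phi$ is surjective but not injective for $n=3$, and injective but not surjective for $n=2$.*

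For example, Dietzel's presentation holds over $\mathbb R$, $\mathbb C$ and $\mathbb H$ in every signature $(p,q)$ with $p+q\ge4$.

For general $R$, let $\Sigma=\{u(0):u\in\Gamma^+\}$. Consider the following version of the axiom for Foulis's Baer \*-semigroups [Fo].

**(S)** For each $x\in\Sigma$ there is $s(x)\in P$ such that $x\,s(x)=x$ and, for all $y\in\Sigma$, $xy=0$ implies $s(x)y=0$.

**Theorem B.** *For any unital ring with involution, $(\Gamma,\le)$ is a lattice if and only if (S) holds. In that case $P$ is a lattice isomorphic to the interval $[1,t]$, and $\Phi$ is an isomorphism carrying the monoid generated by the $[e]$ onto $\Gamma^+$.*

Recall that $R$ is a *Rickart \*-ring* if the right annihilator of each element has the form $eR$ with $e\in P$.

**Corollary C.**

1. *The conclusions of Theorem B hold for every Rickart \*-ring.*
2. *Let $A$ be a unital C\*-algebra and $n\ge2$. Then $\mathrm{PPU}(M_n(A))$ is lattice-ordered if and only if $A$ is Rickart.*
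3. *For a finite-dimensional nondegenerate Hermitian space over any division ring with involution, $\Gamma$ is lattice-ordered if and only if the form is anisotropic.*

Part 1 contains both earlier theorems, and also covers all AW\*-algebras and all \*-regular rings. Part 3 shows that in the isotropic case of Theorem A the lattice order is unavailable. We use an affine building instead.

### Related work and methods

The complex used for Theorem A is a flip-flop geometry in the sense of Phan theory. Two parts of our connectivity statement (Proposition 7(b)) are essentially known. Gramlich, Horn and Mühlherr [GHM, Theorem 7.8] proved connectedness of such geometries over fields of characteristic different from 2 with at least five elements. Devillers, Gramlich and Mühlherr [DM, DGM] proved simple and higher connectivity for unitary forms over the finite fields $\mathbb F_{q^2}$. To my knowledge, the simple connectivity is new for isotropic forms over infinite fields and division algebras, and for symmetric forms over finite fields, as is the application to $\Phi$.

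Our filtration follows the method of Abels and Abramenko (see [Ab]) used in those papers. Lemma 1 adapts the Grassmannian model of loop groups [PS, Chapter 8]. Steps 3 and 4 in Section 2 are arguments of the kind standard in Garside theory.

Theorem A makes no claim about isotropic forms over scalars outside its hypotheses, and the constant 637 is not optimized.

## 2. The lattice order

For $u=\sum u_it^i\in\Gamma^+$ we have $ug_e^{-1}=u(1-e)+t^{-1}ue$. Hence
$$g_e\le u\iff u_0e=0. \tag{1}$$
Also, $u\le t$ means $tu^*\in R[t]$, that is, $\deg u\le1$. In that case $u=1-x+tx$, and the coefficient of $t$ in $u^*u=1$ gives $x=x^*x$, so $x\in P$. Together with (1), this shows that $e\mapsto g_e$ is an order isomorphism $P\to[1,t]$.

The set $\Sigma$ is closed under multiplication and contains $P$. It is closed under $*$, because $u\mapsto\sum u_i^*t^i$ preserves $\Gamma^+$.

### Proof of Theorem B

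Suppose $\Gamma$ is a lattice, and let $x=u_0$ with $u\in\Gamma^+$. Write $u\wedge t=g_{1-s}$ with $s\in P$. Then $xs=x$ by (1). Suppose $y=v_0$ with $v\in\Gamma^+$ and $xy=0$. Then $t\le uv$ and $t\le tv$, so right invariance gives
$$t\le uv\wedge tv=g_{1-s}v .$$
By (1), $sy=0$. This proves (S).

Conversely, assume (S).

*Step 1: the $g_e$ generate the monoid $\Gamma^+$.* Let $u\in\Gamma^+$ have degree $d\ge1$, and put $s=s(u_0)$. The element $u_d^*$ lies in $\Sigma$, being the constant term of $t^du^*$. The equation $uu^*=1$ gives $u_0u_d^*=0$, so $u_ds=0$. Also $u_0(1-s)=0$. Therefore
$$ug_{1-s}^{-1}=us+t^{-1}u(1-s)$$
lies in $\Gamma^+$ and has degree less than $d$. Induction proves the claim. Every element of $\Gamma$ is a power of $t$ times an element of $\Gamma^+$, so $\Phi$ is surjective.

*Step 2: for $e,f\in P$ there is $j\in P$ such that $g_j$ is the join of $g_e$ and $g_f$ in $\Gamma$.* Put $x=e(1-f)\in\Sigma$ and $s=s(x)$. Since $xf=0$, we have $sf=0$, so $j=f+s$ is a projection above $f$. It is also above $e$, since $ej=ef+xs=e$.

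If $u\ge g_e,g_f$, then $u\in\Gamma^+$ and $u_0e=u_0f=0$. Thus $xu_0^*=0$, whence $su_0^*=0$ and $u_0j=0$. So $u\ge g_j$.

*Step 3: $\Gamma$ is a lattice.* We first show that $g_e\vee v$ exists for all $e\in P$ and $v\in\Gamma^+$, by induction on the length of a factorization of $v$ as in Step 1. The case $v=1$ is clear. Let $v=v'g_f$, and take $j$ from Step 2. The common upper bounds of $g_e$ and $v$ are those of $g_j=g_{j-f}g_f$ and $v'g_f$. So the join is $(g_{j-f}\vee v')g_f$.

Next, $u\vee v$ exists for all $u,v\in\Gamma^+$, by induction on the length of $u$. Indeed, if $u=u'g_e$, write $g_e\vee v=v''g_e$ with $v''\in\Gamma^+$. Then $u\vee v=(u'\vee v'')g_e$.

Translation by powers of $t$ gives all binary joins in $\Gamma$. The automorphism $t\mapsto t^{-1}$ maps $\Gamma^+$ onto $(\Gamma^+)^{-1}$, so it reverses the order. Thus meets exist too.

*Step 4: $\Phi$ is injective.* Let $G^+\subseteq G$ be the monoid generated by the $[e]$. We claim that
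$$x\in G^+,\quad g_f\le\Phi(x)\quad\Longrightarrow\quad x\in G^+[f]. \tag{2}$$
Induct on the length of a word for $x$. For the empty word, $f=0$ and $[f]=1$. Let $x=x'[e]$, and take $j$ from Step 2. Then $g_j\le\Phi(x)$, so $g_{j-e}\le\Phi(x')$. By induction $x'=y[j-e]$ with $y\in G^+$. Hence $x=y[j]=y[j-f][f]$, proving (2).

Now let $x,z\in G^+$ have the same image. By (2) we can cancel the last letter of $z$ from both. Repeating, we reduce to $z=1$. A product of elements of $\Gamma^+$ equals $1$ only if every factor does, so then $x=1$. Thus $\Phi$ is injective on $G^+$. Every element of $G$ has the form $[1]^{-m}x$ with $m\ge0$ and $x\in G^+$, so $\Phi$ is injective. ∎

### Proof of Corollary C

(1) If $eR$ is the right annihilator of $x$, take $s(x)=1-e$.

(2) Ara and Goldstein [AG] proved that $M_n(A)$ is Rickart whenever $A$ is a Rickart C\*-algebra. With part 1, this gives one direction.

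Conversely, assume (S) for $M_n(A)$. For $c\in A$ with $0\le c\le1$, the matrix
$$q_c=\begin{pmatrix}c&\sqrt{c-c^2}\\ \sqrt{c-c^2}&1-c\end{pmatrix}\oplus0$$
is a projection. Hence $ce_{11}=e_{11}q_ce_{11}\in\Sigma$.

Let $a\in A$ with $\|a\|\le1$, and put $x=a^*a\,e_{11}$. Since $x(1-e_{11})=0$, we have $s(x)=pe_{11}$ for a projection $p\in A$. From $a^*a(1-p)=0$ we get $a(1-p)=0$. If $ay=0$ with $\|y\|\le1$, then (S) applied to $yy^*e_{11}$ gives $pyy^*=0$, so $py=0$. Thus the right annihilator of $a$ is $(1-p)A$.

(3) If $b$ is anisotropic, every subspace is nondegenerate. The right annihilator of $x\in R$ is then generated by the orthogonal projection onto $\ker x$, and part 1 applies.

If $v\ne0$ is isotropic, define $\nu\in R$ by $\nu(z)=v\,b(v,z)$. Then $\nu=\nu^*\neq0$ and $\nu^2=0$. Hence $t+(1-t^2)\nu\in\Gamma^+$, so $\nu\in\Sigma$. Condition (S) would give $s(\nu)\nu=0$, and so $\nu=\nu s(\nu)=0$, a contradiction. ∎

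This also proves the anisotropic case of Theorem A.

## 3. The complex of regular lattices

From now on we are in the setting of Theorem A, with $n\ge2$. Vector spaces are right $D$-spaces, and $b(x\lambda,y\mu)=\lambda^*b(x,y)\mu$.

By (H1), every nonzero Hermitian form has a nonisotropic vector. Otherwise polarization would give $\lambda^*=-\lambda$ for all $\lambda\in D$, forcing characteristic 2 and the identity involution. In particular, nondegenerate spaces of finite dimension have orthogonal bases.

On $M=V[t,t^{-1}]$ define the nondegenerate Hermitian form
$$\beta\Big(\sum x_it^i,\sum y_it^i\Big)=\sum b(x_i,y_i).$$
The adjoint of $u\in R[t,t^{-1}]$ with respect to $\beta$ is $u^*$.

Put $O=V[t]$. From here on, a *lattice* means a subspace $L\subseteq M$ with $tL\subseteq L$ and $t^mO\subseteq L\subseteq t^{-m}O$ for some $m$. With $M_m=\bigoplus_{-m\le i<m}t^iV$, we then have
$$L=(L\cap M_m)\oplus t^mO,\qquad L^\perp=\big((L\cap M_m)^\perp\cap M_m\big)\oplus\bigoplus_{i<-m}t^iV .$$
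The *index* $\iota(L)=nm-\dim(L\cap M_m)$ does not depend on $m$, and $\iota(tL)=\iota(L)+n$. For lattices $K,L$, linear algebra in a large $M_m$ shows that $K\cap L^\perp$ is finite-dimensional and that
$$\dim(K\cap L^\perp)-\dim(L\cap K^\perp)=\iota(L)-\iota(K). \tag{3}$$
Call $L$ *regular* if $L\cap L^\perp=0$. Then $M=L\oplus L^\perp$.

**Lemma 1.** *$\Gamma$ acts simply transitively on the regular lattices.*

*Proof.* The lattice $O$ is regular, and $\Gamma$ preserves regularity. If $uO=O$, then $u^{\pm1}\in\Gamma^+$, so $u=1$.

Let $L$ be regular and put $W=L\cap(tL)^\perp$. Then $L=W\oplus tL$ orthogonally, so $W$ is nondegenerate of dimension $n$. Iterating gives orthogonal decompositions
$$t^aL=t^aW\oplus\dots\oplus t^{m-1}W\oplus t^mL\qquad(a<m).$$
Each vector of $M$ lies in $t^{-m}L\cap(t^mL)^\perp$ for large $m$. Hence $M=\bigoplus_{i\in\mathbb Z}t^iW$ orthogonally, and $L=\bigoplus_{i\ge0}t^iW$.

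For $x,y\in W$ we have
$$b(x(1),y(1))=\sum_i\beta(x,t^iy)=\beta(x,y).$$
So evaluation at $1$ is a bijective isometry $W\to V$. Its inverse extends to a bijective isometry $u$ of $M$ commuting with $t$. Then $u\in\Gamma$ and $uO=L$. ∎

Let $X$ be the simplicial complex whose vertices are lattices modulo powers of $t$, and whose simplices are represented by chains $K_0\supsetneq\dots\supsetneq K_k\supsetneq tK_0$. This is the affine building of $\mathrm{GL}_n(D((t)))$. We use the following standard facts (see [AB] and [Ro, Chapter 9]).

* $X$ is contractible, of dimension $n-1$.
* Let $\sigma$ be a nonempty simplex, and let $\rho=n-|\sigma|$ be its *corank*. The link $X_\sigma$ is the join of the flag complexes of the successive quotients of the chain $\sigma$. It is a spherical building of rank $\rho$. Its apartments are convex $(\rho-1)$-spheres, and it is simply connected if $\rho\ge3$.

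We put $X_\emptyset=X$. The *type* of a vertex is its index modulo $n$. Simplices of corank $0$ and $1$ are called *chambers* and *panels*. We identify chambers of $X_\sigma$ with chambers of $X$ containing $\sigma$.

Let $Y\subseteq X$ be the full subcomplex on the regular vertices. Every simplex of $Y$ lies in a chamber of $Y$: refine each step $K\supset K'$ of its chain using an orthogonal basis of $K\cap K'^\perp$.

**Lemma 2.** *$\Phi$ is surjective if and only if $Y$ is connected. Moreover, $\ker\Phi\cong\pi_1(Y,O)$.*

*Proof.* By Lemma 1, $\bar\Gamma=\Gamma/\langle t\rangle$ acts simply transitively on the vertices of $Y$. The regular lattices between $tO$ and $O$ are the lattices $g_eO=(1-e)V\oplus tO$. So the edges leaving $uO$ lead to the distinct vertices $ug_eO$, for $e\in P\setminus\{0,1\}$.

Label such an edge by $e$. Its reverse has label $1-e$. A triangle is represented by a chain $uO\supset ug_eO\supset ug_jO\supset tuO$ with $0<e<j<1$. Its boundary has labels $e,\ j-e,\ 1-j$, and every such triple occurs at every vertex.

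The group $\bar G=G/\langle[1]\rangle$ has generators $[e]$, for $e\ne0,1$, and defining relations
$$[e][1-e]=1,\qquad [e][j-e][1-j]=1\quad(0<e<j<1).$$
Edge paths from $O$ therefore correspond to words in these generators. A path is closed exactly when its word is trivial in $\bar\Gamma$, and elementary homotopies correspond exactly to the relations. So $Y$ is connected if and only if $\bar G\to\bar\Gamma$ is onto, and $\pi_1(Y,O)$ is the kernel of this map. Finally, $\Phi$ maps $\langle[1]\rangle$ isomorphically onto $\langle t\rangle$. ∎

## 4. A height function on chambers

Write a chamber as $C=(L_i)_{i\in\mathbb Z}$, with $L_i\supset L_{i+1}$, $\iota(L_i)=i$ and $L_{i+n}=tL_i$. Put
$$r_{ij}=r_{ij}(C)=\dim(L_i\cap L_j^\perp).$$
Then $r_{i+n,j+n}=r_{ij}$, and $r_{ij}-r_{ji}=j-i$ by (3). Also $r_{ij}=0$ when $i-j$ is large, since then $L_i\subseteq t^mO\subseteq L_j$ for some $m$.

For fixed $a$, the inclusion $L_a\cap L_j^\perp\subseteq L_{a+1}$ holds for $j\ll0$ and fails for $j\gg0$. Let $w(a)=w_C(a)$ be the largest $j$ for which it holds. Since $L_j^\perp$ increases with $j$,
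$$r_{ij}=\#\{a\ge i:w(a)<j\}. \tag{4}$$
Consequently $r_{i,j+1}+r_{i+1,j}-r_{ij}-r_{i+1,j+1}$ equals $1$ if $w(i)=j$ and $0$ otherwise. This expression is symmetric in $i$ and $j$, because $r_{ij}-r_{ji}=j-i$. Thus $w$ is a permutation of $\mathbb Z$ with
$$w^2=\mathrm{id},\qquad w(a+n)=w(a)+n .$$

Say that $C$ has a *descent* at $p$ if $w(p-1)>w(p)$. This depends only on $p$ modulo $n$. Define the *height*
$$\operatorname{ht}(C)=\sum_{j=0}^{n-1}\sum_{i\ge j}r_{ij}(C).$$
For a simplex $\sigma$, possibly empty, let $U_\sigma$ be the set of chambers containing $\sigma$ all of whose descents are types of vertices of $\sigma$.

If $D$ is finite, put $\kappa=2$ when $D=F$, and $\kappa=|F|+1$ when $[D:F]=2$. A nonzero Hermitian form on $D^2$ then has at most $\kappa$ isotropic lines.

**Lemma 3.** *For a panel $\pi$, the set $U_\pi$ has at least two elements. If $D$ is finite, at most $\kappa$ chambers containing $\pi$ lie outside $U_\pi$.*

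*Proof.* Let $p$ be the type missing from $\pi$. Chambers containing $\pi$ correspond to lines $\ell=L_p/L_{p+1}$ in the plane $E=L_{p-1}/L_{p+1}$. Let $E_j$ be the image of $L_{p-1}\cap L_j^\perp$ in $E$. By (4),
$$\dim E_j=\#\{a\in\{p-1,p\}:w(a)<j\},\qquad w(p)<j\iff\ell\subseteq E_j .$$
So the $j$ with $\dim E_j=1$ form a nonempty interval. For any such $j$, the chamber has a descent at $p$ if and only if $\ell=E_j$.

For $j\not\equiv p\pmod n$, the space $E_j$ depends only on $\pi$. If one of these spaces is a line, exactly one chamber has a descent at $p$, and we are done.

Otherwise, for each chamber containing $\pi$, the interval consists of a single integer $j=p+mn$. Then $w\{p-1,p\}=\{j-1,j\}$. Applying $w$ again and using periodicity gives $p=p+2mn$, so $j=p$.

Thus $Z=L_{p-1}\cap L_{p+1}^\perp$ maps onto $E$. The kernel $Z\cap L_{p+1}$ is orthogonal to $Z$, so $\beta$ induces a Hermitian form on $E$ depending only on $\pi$. Since $L_p=L_{p+1}+(Z\cap L_p)$, we have $E_p=\ell^\perp$ for this form. The form is nonzero because $\dim E_p=1$.

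Descents at $p$ therefore correspond exactly to isotropic lines. This settles the finite case. If $F$ is infinite, the nonisotropic vectors form a nonempty Zariski-open subset of the $F$-space $E$, so they do not all lie in one line. ∎

**Lemma 4.** *The set $U_\sigma$ consists exactly of the chambers of minimal height among those containing $\sigma$. All its members have the same permutation $w$. The set $U_\emptyset$ is the set of chambers of $Y$.*

*Proof.* First let $\sigma=\emptyset$. An increasing involution of $\mathbb Z$ is the identity, so $C\in U_\emptyset$ if and only if $w_C=\mathrm{id}$. This implies $\operatorname{ht}(C)=0$, which implies that all $r_{ii}$ vanish, that is, $C\in Y$. In turn, the vanishing of all $r_{ii}$ gives $w(a)\ge a$ for all $a$, so $w=\mathrm{id}$. Since $Y$ has chambers, the assertions follow.

Now let $\sigma\ne\emptyset$. The indices of the lattices belonging to $\sigma$ cut $\mathbb Z$ into finite *blocks* $[i,i')$, where $i<i'$ are consecutive such indices. A chamber $C\supseteq\sigma$ lies in $U_\sigma$ exactly when $w_C=w_C^{-1}$ is increasing on every block. By (4), the numbers
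$$n_{IJ}=\#\{a\in I:w_C(a)\in J\}\qquad(I,J\text{ blocks})$$
depend only on $\sigma$.

There is at most one permutation $w_\sigma$ with these numbers such that $w_\sigma$ and $w_\sigma^{-1}$ increase on every block. Indeed, the numbers determine the sets $I\cap w_\sigma^{-1}J$ and $w_\sigma I\cap J$, and $w_\sigma$ is the increasing bijection between them.

Given $C\supseteq\sigma$, sort the values of $w_C$ increasingly on each block. Then do the same for the inverse of the resulting permutation. Both operations preserve the $n_{IJ}$, neither increases any of the counts (4), and the second preserves the monotonicity achieved by the first. The result is therefore $w_\sigma$.

So each $r_{ij}(C)$ is at least the corresponding count for $w_\sigma$. Equality holds for all $i,j$ exactly when $w_C=w_\sigma$, that is, when $C\in U_\sigma$. The terms in the definition of height determine all the $r_{ij}$. Hence the members of $U_\sigma$ have the same permutation, and have strictly smaller height than every other chamber containing $\sigma$.

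It remains to see that $U_\sigma\ne\emptyset$. Take $C\supseteq\sigma$ of minimal height. Suppose it has a descent at a type $p$ not occurring in $\sigma$, and let $\pi\supseteq\sigma$ be its panel missing $p$. By Lemma 3, $U_\pi$ is nonempty. By the previous paragraph its members have smaller height than $C$, a contradiction. ∎

In particular,
$$C\in U_\sigma,\quad \sigma\subseteq\pi\subset C,\quad\pi\text{ a panel}\quad\Longrightarrow\quad U_\pi\subseteq U_\sigma, \tag{5}$$
because $C\in U_\pi$ and all members of $U_\pi$ have the same permutation.

## 5. Connectivity

Let $Y_\sigma\subseteq X_\sigma$ be the subcomplex generated by the simplices $C\setminus\sigma$ with $C\in U_\sigma$. Thus $Y_\emptyset=Y$.

**Lemma 5 (general position).** *Let $\sigma\ne\emptyset$ have corank $1\le\rho\le3$, and let $C_1,\dots,C_{13}\in U_\sigma$, not necessarily distinct. There are apartments $\mathcal A_a\ni C_a$ of $X_\sigma$ that lie in $Y_\sigma$ and have a chamber in common.*

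*Proof.* The group $H=\prod_k\mathrm{GL}_D(Q_k)$, where the $Q_k$ are the successive quotients of $\sigma$, acts transitively on the chambers of $X_\sigma$. For $C\in U_\sigma$, call a chamber *good for $C$* if it is opposite $C$ and the apartment they span lies in $Y_\sigma$. We need a chamber that is good for all the $C_a$.

Fix $C\in U_\sigma$, and choose bases in which $C$ is the standard flag. Let $\mathcal A$ be the coordinate apartment, $C'$ its chamber opposite $C$, and $N\le H$ the upper unitriangular subgroup. The map $g\mapsto gC'$ is a bijection from $N$ to the chambers opposite $C$. The chamber $gC'$ is good exactly when $g\mathcal A\subseteq Y_\sigma$.

The apartment $\mathcal A$ has at most 24 chambers. For each chamber $x\ne C$ of $\mathcal A$, choose an adjacent chamber $x^-$ of $\mathcal A$ closer to $C$. The stabilizer of $x^-$ in $N$ is transitive on the other chambers containing the panel $x\cap x^-$, since it contains the corresponding root group.

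*Case 1: $|D|=q$ is finite.* Choose $g\in N$ uniformly at random. Given $gx^-$, the chamber $gx$ is uniform among the $q$ other chambers on the corresponding panel. By (5) and Lemma 3,
$$\Pr(gx^-\in U_\sigma,\ gx\notin U_\sigma)\le\kappa/q .$$
Since $gC=C\in U_\sigma$, it follows that $\Pr(g\mathcal A\not\subseteq Y_\sigma)\le23\kappa/q$.

The number of chambers of $X_\sigma$ is a product of $\rho$ factors of the form $(q^j-1)/(q-1)$. The number opposite $C$ is the product of the corresponding $q^{j-1}$. So the proportion not opposite $C$ is at most $1-(1-1/q)^\rho\le3/q$.

The proportion of chambers failing to be good for some $C_a$ is therefore at most
$$\frac{13(23\kappa+3)}q\le\frac{637}{|F|}<1 .$$

*Case 2: $F$ is infinite.* Use the Zariski topology over $F$. The group $N$ is an affine space and $H$ is a nonempty open subset of one. In both, finitely many nonempty open sets have a common point.

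For any chamber $x$, the set $\{g\in H:gx\in U_\sigma\}$ is open. Indeed, $[D:F]\,r_{ij}(gx)$ is the nullity of a matrix over $F$ whose entries are polynomial in $g$, so it is upper semicontinuous. A fixed finite set of pairs $(i,j)$ accounts for the height of all chambers containing $\sigma$. Hence the locus of minimal height is open.

Each open set $N_x=\{g\in N:gx\in U_\sigma\}$, for $x$ a chamber of $\mathcal A$, is nonempty. This follows by induction on the distance from $C$. If $gx^-\in U_\sigma$, then (5) and Lemma 3 supply a second chamber of $U_\sigma$ on the panel $g(x\cap x^-)$, and it has the form $g'x$ with $g'\in N$. Therefore $N'=\bigcap_xN_x$ is open and nonempty.

On an open subset of $H$ containing $N$, Gaussian elimination writes $h=g(h)\,l(h)$, with $g(h)\in N$ and $l(h)$ lower triangular. The map $h\mapsto g(h)$ is given by rational functions defined on this subset, and it is the identity on $N$. Since $hC'=g(h)C'$, the preimage of $N'$ is a nonempty open set of $h$ for which $hC'$ is good for $C$.

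By right translation in $H$, such an open set also exists with $C'$ replaced by one fixed chamber independent of $C$. Intersecting these open sets for $C_1,\dots,C_{13}$ finishes the proof. ∎

**Lemma 6 (filtration).** *For any simplex $\sigma$, possibly empty, $X_\sigma$ is obtained from $Y_\sigma$ by successively attaching contractible complexes $\tau*Y_{\sigma\cup\tau}$ along $\partial\tau*Y_{\sigma\cup\tau}$, where the $\tau$ are nonempty simplices of $X_\sigma$.*

*Proof.* Let $Z_m\subseteq X_\sigma$ be generated by the chambers of height at most $m$. For the minimal height $m_0$, Lemma 4 gives $Z_{m_0}=Y_\sigma$.

Let $C\supseteq\sigma$ have height $m>m_0$. Let $\tau(C)$ consist of the vertices of $C\setminus\sigma$ whose types are descents of $C$. This simplex is nonempty. For $\eta\subseteq C\setminus\sigma$, Lemma 4 gives
$$\eta\notin Z_{m-1}\iff C\in U_{\sigma\cup\eta}\iff\tau(C)\subseteq\eta . \tag{6}$$

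Put $\tau=\tau(C)$. Every $C'\in U_{\sigma\cup\tau}$ has the same permutation as $C$. Hence it has height $m$, and $\tau(C')=\tau$. These chambers generate the cone $\tau*Y_{\sigma\cup\tau}$. By (6), this cone meets $Z_{m-1}$ exactly in $\partial\tau*Y_{\sigma\cup\tau}$. The complex $Z_m$ is the union of $Z_{m-1}$ and all such cones.

Suppose the cones of $\tau$ and $\tau'$ share a simplex $\eta\notin Z_{m-1}$. By (6), both $\tau$ and $\tau'$ are the face of $\eta$ whose types are descents of $w_{\sigma\cup\eta}$. So distinct cones meet only inside $Z_{m-1}$. ∎

**Proposition 7.**

(a) *Let $\sigma\ne\emptyset$ have corank $\rho$. Then $Y_\sigma$ is nonempty if $\rho\ge1$, connected if $\rho\ge2$, and simply connected if $\rho\ge3$.*

(b) *$Y$ is connected if $n\ge3$, and simply connected if $n\ge4$.*

*Proof.* Part (a) says that $Y_\sigma$ is $\min(\rho-2,1)$-connected, where the empty space counts as $(-2)$-connected. For $\rho\le2$ this follows from Lemmas 4 and 5.

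Let $\rho=3$. An apartment is either a nontrivial join or the complex of chains of proper nonempty subsets of a four-element set. In both cases its 1-skeleton has diameter at most 3. By Lemma 5, the 1-skeleton of $Y_\sigma$ has diameter at most 6. Using a spanning tree of shortest paths, we see that $\pi_1(Y_\sigma)$ is generated by edge loops of length at most 13.

By Lemma 5, each such loop lies in a union of apartments in $Y_\sigma$ having a common chamber. These apartments are 2-spheres, and their pairwise intersections are connected by convexity. By van Kampen's theorem their union is simply connected. Hence so is $Y_\sigma$.

Now let $\sigma$ be any simplex, possibly empty, of corank $\rho$, and assume (a) for smaller coranks. An attaching complex $\partial\tau*Y_{\sigma\cup\tau}$ in Lemma 6, with $k=|\tau|\ge1$, is the $(k-1)$-fold suspension of a $\min(\rho-k-2,1)$-connected complex. It is therefore $\min(\rho-3,1)$-connected.

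By van Kampen's theorem and compactness, the inclusion $Y_\sigma\to X_\sigma$ thus induces a bijection on $\pi_0$ if $\rho\ge3$, and also an isomorphism on $\pi_1$ if $\rho\ge4$. Since $X_\sigma$ is simply connected in these cases, this proves (a) for $\rho\ge4$ by induction. Taking $\sigma=\emptyset$ and $\rho=n$ then proves (b). ∎

## 6. Proof of Theorem A

The anisotropic case was proved in Section 2. By Lemma 2 and Proposition 7(b), $\Phi$ is surjective for $n\ge3$ and an isomorphism for $n\ge4$. For $n=2$, the building $X$ is a tree, so $\pi_1(Y,O)=1$ and $\Phi$ is injective.

It remains to prove the negative assertions. Let $n\in\{2,3\}$, and let $v\ne0$ be isotropic. Choose a nondegenerate plane $\Pi\subseteq V$ containing $v$. The lattices
$$L_0=O,\qquad L_1=(vD\oplus\Pi^\perp)\oplus tO,\qquad L_2=\Pi^\perp\oplus tO,$$
with $\Pi^\perp$ taken in $V$, determine a chamber $C$. Its only nonregular vertex is the class $y$ of $L_1$.

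For $i\not\equiv1\pmod n$ we have $r_{ii}(C)=0$. By (4), the involution $w_C$ then preserves $[i,\infty)$ and its complement, so $C$ has no descent at $i$. Thus $C\in U_{\{y\}}$. By Lemma 4, all chambers in $U_{\{y\}}$ have the same numbers $r_{ii}$ as $C$. Hence $Y_{\{y\}}\subseteq Y$.

By Lemma 5, $Y_{\{y\}}$ contains an apartment of the link of $y$. This is an $(n-2)$-sphere; let $z$ be its reduced fundamental cycle. Suppose $z=\partial c$ for a simplicial chain $c$ in $Y$. Since $y\notin Y$, the chain $y*z-c$ would be a nonzero $(n-1)$-cycle in $X$. This is impossible, because $X$ is contractible of dimension $n-1$. Therefore
$$\tilde H_{n-2}(Y;\mathbb Z)\ne0 .$$

For $n=2$, the complex $Y$ is disconnected, so $\Phi$ is not surjective by Lemma 2. For $n=3$, it is connected with nontrivial fundamental group, so $\Phi$ is not injective. ∎
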